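\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\comp}{\mathbf{Comp}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Openness of the idempotent measure functor]
{Openness of the idempotent probability measure functor: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54B30, 54C10; Secondary 54C65, 28A33}

\begin{abstract}
M.~Zarichnyi proved that the functor $I$ of idempotent probability
measures preserves open surjections of compact Hausdorff spaces. We
derive this theorem directly from the definition of $I$. For an open
surjection $f$, an explicit formula gives continuous sections of $I(f)$,
and the values of these sections are dense in every fiber of $I(f)$. The
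argument needs no Milyutin maps, inverse systems, densities or
metrizability. A brief independent proof of the normality of $I$ is
also included.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the behavior of open maps under the functor
$I$ of idempotent probability measures, which acts in the category
$\comp$ of compact Hausdorff spaces and continuous maps.

Idempotent (Maslov) measures are the analogues of probability measures
in which addition and multiplication are replaced by maximum and
addition; see \cite{KM,A}. Ditor and Eifler \cite{DE} showed that an
open surjection of compacta induces an open map of the spaces of
probability measures. M.~Zarichnyi \cite{Z} (see also the journal version
\cite{Z2}) established the same for $I$, after showing that $I$ is normal
in the sense of E.~Shchepin \cite{S}. His openness theorem was later
applied to absolute retracts and soft maps \cite{BRZ,R}, and it has
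versions for noncompact spaces \cite{Is,BE}.

The proof in \cite{Z} is written for metrizable compacta and has three
stages. Maps of finite spaces are treated by a computation. Inverse
systems and bicommutative diagrams then lead to the projection of the
square of the Cantor set. Finally, an arbitrary open map is reduced to
this projection by means of the monad structure of $I$ and idempotent
Milyutin maps, whose existence is a separate theorem.

We replace all three stages by one construction, valid for all compact
Hausdorff spaces. Let $f\colon X\to Y$ be an open surjection. Every
continuous function $g$ on $X$ whose maximum on each fiber of $f$ is zero
determines a continuous section $s_g$ of $I(f)$. Given a nonempty open
set in $I(X)$ and a measure $\mu$ in it, we write down a function $g$ for
which $s_g(I(f)(\mu))$ also lies in that set. This implies at once that
$I(f)$ is open. Apart from the definitions in Section~\ref{s:prel}, the
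whole proof is contained in Section~\ref{s:open}, and it quotes no result
on idempotent measures.

Some ingredients are borrowed. Fiberwise maxima are a familiar tool in
open mapping theorems for probability measures; see, e.g.,
\cite[\S 10]{DX}. Lifting measures by an averaging operator is the
purpose of Milyutin maps in \cite{Z} and \cite{BZ}. Our function $g$ has
one piece that covers the base and one piece for each test function, in
analogy with the usual proof that the hyperspace functor is open
\cite[Theorem 3]{DX}. What we believe to be new is the explicit choice of
these pieces and the resulting proof. (The comparison above refers to the
text of \cite{Z}; we know \cite{Z2,Is,BE} only from their abstracts.)

Section~\ref{s:norm} deduces the normality of $I$ from the well-known
representation of idempotent measures by densities. That section and
Section~\ref{s:open} do not depend on each other.

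\section{Preliminaries}\label{s:prel}

All spaces denoted by $X$, $Y$ are compact Hausdorff, and all maps are
continuous. We write $C(X)$ for the space of continuous real functions on
$X$ with the $\sup$-norm, identify real numbers with constant functions,
and use $\oplus$ for the maximum of numbers or functions. The composition
of $f\colon X\to Y$ and $\theta\in C(Y)$ is written $\theta f$.

\begin{defin}[\cite{Z}]
An \emph{idempotent probability measure} on $X$ is a functional
$\mu\colon C(X)\to\mathbb R$ such that
$$\mu(c)=c,\qquad \mu(\varphi+c)=\mu(\varphi)+c,\qquad
\mu(\varphi\oplus\psi)=\mu(\varphi)\oplus\mu(\psi)$$
for all $c\in\mathbb R$ and $\varphi,\psi\in C(X)$.
\end{defin}

By the third condition, $\mu$ is monotone: $\varphi\le\psi$ implies
$\mu(\varphi)\le\mu(\psi)$.

These functionals form a subspace $I(X)$ of the product
$\mathbb R^{C(X)}$. Thus the basic neighborhoods of $\mu$ are the sets
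$$\langle\mu;\varphi_1,\dots,\varphi_n;\varepsilon\rangle=
\{\mu'\in I(X)\mid |\mu'(\varphi_i)-\mu(\varphi_i)|<\varepsilon,\
i=1,\dots,n\}.$$
A map $f\colon X\to Y$ induces the map $I(f)\colon I(X)\to I(Y)$ given by
$I(f)(\mu)(\theta)=\mu(\theta f)$. A \emph{section} of $I(f)$ is a map
$s\colon I(Y)\to I(X)$ with $I(f)s=\id$.

\section{Sections and openness}\label{s:open}

Throughout this section $f\colon X\to Y$ is an open surjection. For
$\varphi\in C(X)$, put
$$\varphi^*(y)=\max\{\varphi(x)\mid f(x)=y\},\qquad y\in Y.$$
The function $\varphi^*$ is continuous, since for every $c\in\mathbb R$
the set $\{\varphi^*>c\}=f(\{\varphi>c\})$ is open and the set
$\{\varphi^*\ge c\}=f(\{\varphi\ge c\})$ is compact. For
$\varphi,\psi\in C(X)$ and $\theta\in C(Y)$, we clearly have
\begin{equation}\label{e:star}
(\varphi\oplus\psi)^*=\varphi^*\oplus\psi^*,\qquad
(\varphi+\theta f)^*=\varphi^*+\theta,\qquad
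\varphi\le\varphi^*f.
\end{equation}

\begin{lemma}\label{l:sec}
If $g\in C(X)$ and $g^*=0$, then the formula
$$s_g(\nu)(\varphi)=\nu\bigl((\varphi+g)^*\bigr),\qquad
\nu\in I(Y),\ \varphi\in C(X),$$
defines a continuous section $s_g$ of $I(f)$.
\end{lemma}

\begin{proof}
By \eqref{e:star}, the functional $s_g(\nu)$ preserves maxima, commutes
with adding constants, and satisfies
$s_g(\nu)(\theta f)=\nu(\theta+g^*)=\nu(\theta)$ for $\theta\in C(Y)$.
Hence $s_g(\nu)\in I(X)$ and $I(f)(s_g(\nu))=\nu$. Each coordinate of
$s_g$ is the evaluation at a fixed element of $C(Y)$, so $s_g$ is
continuous.
\end{proof}

\begin{thm}\label{t:open}
Let $f\colon X\to Y$ be an open surjection of compact Hausdorff spaces.
For every $\mu\in I(X)$ and every open set $U\ni\mu$, there is
$g\in C(X)$ such that $g^*=0$ and $s_g(I(f)(\mu))\in U$. Consequently,
$I(f)$ is an open surjection.
\end{thm}

\begin{proof}
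The second assertion follows from the first: $I(f)$ is onto because it
has the section $s_0$, and $s_g^{-1}(U)$ is an open neighborhood of
$I(f)(\mu)$ contained in $I(f)(U)$.

To prove the first assertion, we may take
$U=\langle\mu;\varphi_1,\dots,\varphi_n;\varepsilon\rangle$. Adding
constants to the $\varphi_i$ does not change $U$, so we assume that
$\mu(\varphi_i)=0$. Put
$$h=\varphi_1\oplus\dots\oplus\varphi_n,\qquad u_i=\varphi_i-h,\qquad
\lambda=s_0(I(f)(\mu))\in I(X).$$
Then $\mu(h)=0$ and $u_i\le0$. Since $\lambda(\varphi)=\mu(\varphi^*f)$,
we have $\lambda\ge\mu$, with equality on the functions of the form
$\theta f$. Also, $s_g(I(f)(\mu))(\varphi)=\lambda(\varphi+g)$ whenever
$g^*=0$.

Let $t\ge1$ and $c=\mu(h+tu_i)$. A convex combination of two functions
does not exceed their maximum, so
$$\varphi_i-\frac ct=\Bigl(1-\frac1t\Bigr)h+\frac1t\,(h+tu_i-c)
\le h\oplus(h+tu_i-c).$$
Applying $\mu$, we get $-c/t\le0$, that is, $c\ge0$. Therefore the
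nonincreasing functions
$$a_i(t)=\lambda(h+tu_i),\qquad t\ge1,$$
are nonnegative and have finite limits as $t\to\infty$. Fix $t\ge1$ such
that $a_i(t)-a_i(t+1)<\varepsilon$ for $i=1,\dots,n$.

Let $m=-(-h)^*\in C(Y)$ be the fiberwise minimum of $h$, and define
$$g_0=mf-h,\qquad g_i=tu_i-a_i(t)\quad(1\le i\le n),\qquad
g=g_0\oplus g_1\oplus\dots\oplus g_n.$$
As $g_0^*=0$ and $g_i\le0$, we have $g^*=0$. Further,
$$\lambda(h+g_0)=\mu(mf)\le\mu(h)=0,\qquad
\lambda(h+g_i)=0\quad(1\le i\le n),$$
whence $\lambda(h+g)=0$. Finally, since $h\ge\varphi_i=h+u_i$ and
$g\ge g_i$,
$$0=\lambda(h+g)\ge\lambda(\varphi_i+g)\ge\lambda(\varphi_i+g_i)
=a_i(t+1)-a_i(t)>-\varepsilon$$
for $i=1,\dots,n$. This means that $s_g(I(f)(\mu))\in U$.
\end{proof}

\section{Normality}\label{s:norm}

A functor in $\comp$ is \emph{normal} \cite{S} if it commutes with limits
of inverse systems and preserves the empty set, singletons, embeddings,
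surjections, preimages, intersections, and the weight of infinite spaces.

Every $\mu\in I(X)$ is monotone and commutes with adding constants, so
$|\mu(\varphi)-\mu(\psi)|\le\|\varphi-\psi\|$. In particular, $I(X)$ lies
in $\prod_\varphi[-\|\varphi\|,\|\varphi\|]$. It is defined there by
closed conditions, and hence is compact. Thus $I$ is a functor in
$\comp$.

The \emph{density} of $\mu\in I(X)$ is the function
$$d_\mu(x)=\inf\{\mu(\psi)-\psi(x)\mid\psi\in C(X)\}\in[-\infty,0].$$
The next fact is standard (see \cite{KM,A}); we include its proof.

\begin{lemma}\label{l:dens}
For all $\mu\in I(X)$ and $\varphi\in C(X)$, we have
$\mu(\varphi)=\max_{x\in X}(\varphi(x)+d_\mu(x))$.
\end{lemma}

\begin{proof}
By definition, $\varphi+d_\mu\le\mu(\varphi)$. Suppose that this
inequality is strict at every point. Then for each $x$ there is
$\psi_x\in C(X)$ with $\varphi(x)+\mu(\psi_x)-\psi_x(x)<\mu(\varphi)$.
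After adding a constant to $\psi_x$, we have $\mu(\psi_x)=\mu(\varphi)$
and $\psi_x(x)>\varphi(x)$. By compactness, the maximum $\psi$ of
finitely many $\psi_x$ satisfies $\psi\ge\varphi+\delta$ for some
$\delta>0$. Then $\mu(\varphi)=\mu(\psi)\ge\mu(\varphi)+\delta$, which is
impossible.
\end{proof}

\begin{prop}[\cite{Z}]
The functor $I$ is normal.
\end{prop}

\begin{proof}
The condition $\mu(c)=c$ shows that $I$ preserves the empty set and
singletons.

\emph{Embeddings.} If $A\subset X$ is closed, the restriction
$C(X)\to C(A)$ is onto by the Tietze theorem. So $I(A)\to I(X)$ is
injective, hence an embedding, and we regard $I(A)$ as a subspace of
$I(X)$.

\emph{Surjections.} If $f\colon X\to Y$ is onto and $\nu\in I(Y)$, then,
by Lemma~\ref{l:dens}, the formula
$\mu(\varphi)=\sup_{x}(\varphi(x)+d_\nu(f(x)))$ defines $\mu\in I(X)$
with $I(f)(\mu)=\nu$.

\emph{Preimages and intersections.} For any map $f\colon X\to Y$, closed
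set $B\subset Y$ and $\mu\in I(X)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\mu\in I(f^{-1}(B))$;
\item[(b)] $I(f)(\mu)\in I(B)$;
\item[(c)] $d_\mu=-\infty$ outside $f^{-1}(B)$.
\end{enumerate}
Indeed, (a) implies (b) by functoriality, and (c) implies (a) by
Lemma~\ref{l:dens}. Assume (b), and let $f(x)\notin B$. For any $N>0$,
choose $\theta\in C(Y)$ with $\theta|B=0$ and $\theta(f(x))=N$. Then
$d_\mu(x)\le\mu(\theta f)-N=-N$, which gives (c). The equivalence of (a)
and (b) is the preservation of preimages. The equivalence of (a) and (c)
for $f=\id$ shows that $I$ preserves intersections of arbitrary families
of closed sets.

\emph{Weight.} Let $X$ be infinite, of weight $\tau$. By the
Stone--Weierstrass theorem, $C(X)$ has a dense subset $D$ with
$|D|\le\tau$. Measures are nonexpanding, so $\mu\mapsto\mu|D$ embeds
$I(X)$ in $\mathbb R^D$. On the other hand, the point evaluations form a
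copy of $X$ in $I(X)$. Hence $I(X)$ has weight $\tau$.

\emph{Inverse limits.} Let $X$ be the limit of an inverse system over a
directed set, with bonding maps
$p_{\alpha\beta}\colon X_\beta\to X_\alpha$, $\beta\ge\alpha$, and
projections $p_\alpha\colon X\to X_\alpha$. By compactness, it suffices
to show that the natural map $I(X)\to\varprojlim I(X_\alpha)$ is
bijective. It is injective because the functions $\theta p_\alpha$ are
dense in $C(X)$, again by the Stone--Weierstrass theorem. For a thread
$(\mu_\alpha)$, the preservation of intersections and surjections gives
$$\mu_\alpha\in\bigcap_{\beta\ge\alpha}I(p_{\alpha\beta}(X_\beta))
=I\Bigl(\,\bigcap_{\beta\ge\alpha}p_{\alpha\beta}(X_\beta)\Bigr)
=I(p_\alpha(X))=I(p_\alpha)(I(X)).$$
The compact sets $I(p_\alpha)^{-1}(\mu_\alpha)$ are therefore nonempty.
They decrease as $\alpha$ grows, so they have a common point, which is
mapped to $(\mu_\alpha)$.
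\end{proof}

\section{Remarks}

\subsection{The role of openness}
In Section~\ref{s:open}, the openness of $f$ was used only to show that
the functions $\varphi^*$ are continuous. The hypothesis cannot be
dropped: T.~Radul \cite{R} proved that $f$ is open whenever $I(f)$ is.

\subsection{The sections}
Theorem~\ref{t:open} says more than that $I(f)$ is open: for each
$\nu\in I(Y)$, the measures $s_g(\nu)$ are dense in the fiber
$I(f)^{-1}(\nu)$. They need not fill this fiber. If $Y$ is a point and
$X$ has two points, then $s_g(\nu)(\varphi)=\max(\varphi+g)$ depends on
both values of $\varphi$, so $s_g(\nu)$ is never a point evaluation.

\end{document}
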